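\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{prob}[thm]{Problem}
\newtheorem{quest}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\ric}{Ric}
\DeclareMathOperator{\hess}{Hess}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dv}{div}
\newcommand{\lap}{\triangle_{\mu}}

\title[Eigenvalue ratios and the Bochner formula]{Eigenvalue ratios and the
Bochner formula on weighted Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Funano's dimension-free bound for
$\lambda_k/\lambda_1$ on closed weighted Riemannian manifolds of nonnegative
Bakry-\'Emery Ricci curvature, with the optimal order $k^2$ found by Liu.
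We cut the manifold along level sets of a first eigenfunction into $k+1$
pieces of equal energy and estimate one test function on each piece.
The estimate needs only the integrated Bochner formula, two integrations by
parts, and the Cauchy-Schwarz inequality. Together with a degree argument it
also gives $\lambda_{k+1}\leq 36\lambda_k$, which answers a question of Funano.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Eigenvalues of the weighted Laplacian}
Throughout this paper a \emph{closed weighted Riemannian manifold} $(M,\mu)$
is a closed connected Riemannian manifold $M$ with a probability measure
$d\mu=e^{-\psi}d\vol_M$, where $\psi\in C^2(M)$. Its \emph{weighted Laplacian}
and its \emph{Bakry-\'Emery Ricci curvature} are
\begin{align*}
 \lap u:=-e^{\psi}\dv(e^{-\psi}\nabla u),\qquad
 \ric_\mu:=\ric_M+\hess\psi .
\end{align*}
We write $0=\lambda_0(M,\mu)<\lambda_1(M,\mu)\leq\lambda_2(M,\mu)\leq\cdots$
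for the eigenvalues of $\lap$, repeated according to multiplicity.
Our subject is the following problem.

\begin{prob}\upshape
If $\ric_\mu\geq 0$, how large can $\lambda_k(M,\mu)/\lambda_1(M,\mu)$ be?
\end{prob}

Funano and Shioya \cite{FS} showed by a compactness argument that this ratio
has a bound depending on $k$ alone. Funano \cite[Theorem 1.2]{F1} then obtained
\begin{align}\label{funano}
 \lambda_k(M,\mu)\leq\exp(ck)\lambda_1(M,\mu)
\end{align}
with a universal constant $c$. His proof uses optimal transportation, the
Chung-Grigor'yan-Yau separation inequality, and E.~Milman's theorem that
concentration implies isoperimetry.

Liu \cite[Theorem 1.1]{Liu} replaced $\exp(ck)$ by
$(16e/(e-1))^2k^2\approx 641k^2$, whose order is optimal. His is the simplest
earlier proof of (\ref{funano}) known to us. It compares two estimates of the
Cheeger constant $h_1$. The first is the improved Cheeger inequality
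$h_1\leq Ck\lambda_1/\sqrt{\lambda_k}$, adapted from Kwok, Lau, Lee, Oveis
Gharan, and Trevisan \cite{KLLOT}, which is proved by an inductive step
function approximation and the co-area inequality. The second is the
Buser-Ledoux inequality $\sqrt{\lambda_1}\leq Ch_1$ \cite{Bu,Le}, whose
dimension-free form is derived from a gradient estimate for the heat semigroup.
Recently Tang and Zhang \cite{TZ} obtained the sharp bound $k^2$ for $k=2,3$ on
Euclidean convex domains with the Neumann condition.

We give a direct proof of the following.

\begin{thm}\label{main}
Let $(M,\mu)$ be a closed weighted Riemannian manifold with $\ric_\mu\geq0$.
Then for every $k\geq1$,
\begin{align*}
 \lambda_k(M,\mu)\leq 36(k+1)^2\lambda_1(M,\mu).
\end{align*}
\end{thm}

Since $36(k+1)^2\leq144^k\leq\exp(5k)$, this gives (\ref{funano}) with $c=5$.
Since $36(k+1)^2\leq 144k^2$, it also gives Liu's inequality with a smaller
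constant.

The proof exhibits $k+1$ test functions and bounds their Rayleigh quotients.
It involves no isoperimetric constant, heat semigroup, optimal transportation,
or induction. The test functions are tent functions of a first eigenfunction,
a device which we take from \cite{KLLOT} and \cite{Liu}. Tang and Zhang
\cite{TZ} also estimate functions of a first eigenfunction, in their case
polynomials of degree at most three, by the Bochner formula and integration by
parts. What we add is the choice of levels by equal energy and an inequality
for a single tent function (Theorem \ref{key}).

\subsection{Application to consecutive eigenvalues}
Funano \cite[Question 6.1]{F1}, prompted by Mimura, asked whether
$\lambda_{k+1}/\lambda_k$ has a universal bound when $\ric_\mu\geq0$. For
Neumann eigenvalues of convex domains in $\mathbb{R}^n$ he later proved the
bound $Cn^4$ (\cite{F2}, see also \cite{F3}). We know of no earlier bound
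independent of both $k$ and the dimension. The computation behind Theorem
\ref{main} provides one.

\begin{thm}\label{consec}
Let $(M,\mu)$ be a closed weighted Riemannian manifold with $\ric_\mu\geq0$.
Then for every $k\geq1$,
\begin{align*}
 \lambda_{k+1}(M,\mu)\leq 36\lambda_k(M,\mu).
\end{align*}
\end{thm}

Iterating this inequality proves (\ref{funano}) a second time.

\subsection{Organization of the paper}
Section \ref{prelim} recalls the standard facts that we use. Theorem
\ref{main} is proved in Section \ref{secmain}, and Theorem \ref{consec} in
Section \ref{secconsec}. Section \ref{secq} contains two questions.

\section{Preliminaries}\label{prelim}

We write $\|\cdot\|$ for the $L^2(\mu)$-norm of a function or a vector field,
and we abbreviate $\lambda_k(M,\mu)$ to $\lambda_k$.

\subsection{Integration by parts and the min-max principle}
Eigenfunctions of $\lap$ are of class $C^2$ by elliptic regularity. For
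$u\in C^2(M)$ and a Lipschitz function $w$, the divergence theorem gives
\begin{align}\label{green}
 \int_M\langle\nabla w,\nabla u\rangle\,d\mu=\int_M w\,\lap u\,d\mu .
\end{align}
The gradient of a Lipschitz function vanishes almost everywhere on each of its
level sets. In particular, if $\eta:\mathbb{R}\to\mathbb{R}$ is Lipschitz and
piecewise $C^1$, then $\nabla(\eta(u))=\eta'(u)\nabla u$ almost everywhere,
whatever values we give to $\eta'$ at the corners.

The min-max principle says that $\lambda_k\leq\Lambda$ whenever
$\|\nabla w\|^2\leq\Lambda\|w\|^2$ holds on some $(k+1)$-dimensional space of
Lipschitz functions.

\subsection{The Bochner formula}
For smooth $u$ the Bochner formula (see \cite{BGL}) reads
\begin{align*}
 -\tfrac12\lap|\nabla u|^2
 =|\hess u|^2-\langle\nabla\lap u,\nabla u\rangle+\ric_\mu(\nabla u,\nabla u).
\end{align*}
Integrating it and using (\ref{green}), we get
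\begin{align}\label{intboch}
 \|\lap u\|^2=\int_M\big(|\hess u|^2+\ric_\mu(\nabla u,\nabla u)\big)\,d\mu ,
\end{align}
which extends to $u\in C^2(M)$ by approximation. For such $u$ the function
$|\nabla u|$ is Lipschitz, and $|\nabla|\nabla u||\leq|\hess u|$ almost
everywhere. Hence $\ric_\mu\geq0$ implies
\begin{align}\label{boch}
 \big\|\nabla|\nabla u|\big\|\leq\|\lap u\| .
\end{align}
This is our only use of the curvature assumption.

\section{Proof of Theorem \ref{main}}\label{secmain}

For real numbers $a<b$ we define the \emph{tent function}
\begin{align*}
 \tau_{a,b}(t):=\max\{0,\min\{t-a,\,b-t\}\}.
\end{align*}
If $u\in C^2(M)$ and $\varphi=\tau_{a,b}(u)$, then almost everywhere
$|\nabla\varphi|$ equals $|\nabla u|$ on $\{a<u<b\}$ and $0$ elsewhere.
The key estimate is the following.

\begin{thm}\label{key}
Assume that $\ric_\mu\geq0$. For any $u\in C^2(M)$ and any $a<b$, the function
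$\varphi:=\tau_{a,b}(u)$ satisfies
\begin{align}\label{keyineq}
 \|\nabla\varphi\|^3\leq6\,\|\varphi\|\,\|\nabla u\|\,\|\lap u\| .
\end{align}
\end{thm}

The idea is that $\|\varphi\|$ can be small compared with $\|\nabla\varphi\|$
only if $u$ climbs from $a$ to $b$ within a set of small measure, on which
$|\nabla u|$ is then very large. Inequality (\ref{boch}) prevents this, because
it bounds the integral of $|\nabla u|^3$ between the two levels. We obtain that
bound by the kind of integration by parts used for the Gagliardo-Nirenberg
inequalities.

\begin{proof}[Proof of Theorem \ref{key}]
Put $g:=|\nabla u|$ and $\tau:=\tau_{a,b}$. Multiplying $u$, $a$, and $b$ by
$r>0$ multiplies both sides of (\ref{keyineq}) by $r^3$, so we may assume that
$b-a=4$. Then
\begin{align}\label{tau}
 0\leq\tau\leq2\quad\text{and}\quad\int_a^b\tau(s)\,ds=4=b-a .
\end{align}

\begin{claim}\label{cl}
With the normalization $b-a=4$ we have
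\begin{align*}
 \Big(\int_M\varphi g^2\,d\mu\Big)^2
 \leq4\,\|\varphi\|\,\|\nabla\varphi\|\,\|\nabla u\|\,\|\lap u\| .
\end{align*}
\end{claim}

\begin{proof}
The function $\theta(t):=\int_a^t\tau(s)\,ds-2$ satisfies $\theta'=\tau$ and
$|\theta|\leq2$. Taking $w=\theta(u)g$ in (\ref{green}) and then using
(\ref{boch}), we obtain
\begin{align*}
 \int_M\varphi g^3\,d\mu
 =\int_M\theta(u)\big(g\,\lap u-\langle\nabla g,\nabla u\rangle\big)\,d\mu
 \leq4\,\|\nabla u\|\,\|\lap u\| .
\end{align*}
We also have
$\int_M\varphi g\,d\mu=\int_M\varphi|\nabla\varphi|\,d\mu
\leq\|\varphi\|\,\|\nabla\varphi\|$.
The claim follows from the Cauchy-Schwarz inequality
\begin{align*}
 \Big(\int_M\varphi g^2\,d\mu\Big)^2
 \leq\int_M\varphi g\,d\mu\int_M\varphi g^3\,d\mu
\end{align*}
and these two bounds.
\end{proof}

Now put $\eta(t):=\int_a^t(1_{(a,b)}(s)-\tau(s))\,ds$. By (\ref{tau}), $\eta$
is $1$-Lipschitz and vanishes outside $(a,b)$, so that $|\eta|\leq\tau$.
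Taking $w=\eta(u)$ in (\ref{green}) gives
\begin{align}\label{second}
 \|\nabla\varphi\|^2-\int_M\varphi g^2\,d\mu
 =\int_M\eta(u)\,\lap u\,d\mu\leq\|\varphi\|\,\|\lap u\| .
\end{align}
We may assume that $\|\nabla\varphi\|>0$, and we set
\begin{align*}
 x:=\frac{\|\varphi\|\,\|\nabla u\|\,\|\lap u\|}{\|\nabla\varphi\|^3}.
\end{align*}
Claim \ref{cl} says that
$\int_M\varphi g^2\,d\mu\leq2\sqrt{x}\,\|\nabla\varphi\|^2$. The right-hand
side of (\ref{second}) is at most $x\|\nabla\varphi\|^2$, because
$\|\nabla\varphi\|\leq\|\nabla u\|$. Thus $1\leq x+2\sqrt{x}$, that is,
$x\geq(\sqrt2-1)^2>1/6$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $u$ be an eigenfunction for $\lambda_1$ with $\|\nabla u\|=1$, so that
$\|\lap u\|=\sqrt{\lambda_1}$. The probability measure $|\nabla u|^2d\mu$ gives
no mass to any level set of $u$. Hence there are levels
$t_0<t_1<\cdots<t_{k+1}$ such that
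\begin{align*}
 \int_{\{t_i<u<t_{i+1}\}}|\nabla u|^2\,d\mu=\frac1{k+1}
 \qquad(i=0,1,\dots,k).
\end{align*}
The functions $\varphi_i:=\tau_{t_i,t_{i+1}}(u)$ then satisfy
$\|\nabla\varphi_i\|^2=1/(k+1)$, and Theorem \ref{key} becomes
\begin{align*}
 \|\nabla\varphi_i\|\leq6(k+1)\sqrt{\lambda_1}\,\|\varphi_i\| .
\end{align*}
Since the sets $\{t_i<u<t_{i+1}\}$ are disjoint, the nonzero functions
$\varphi_0,\dots,\varphi_k$ are mutually orthogonal in $L^2(\mu)$, and so are
their gradients. The last inequality therefore holds on their
$(k+1)$-dimensional span, and the min-max principle gives
$\lambda_k\leq36(k+1)^2\lambda_1$.
\end{proof}

\section{Proof of Theorem \ref{consec}}\label{secconsec}

Let $f_0=1,f_1,f_2,\dots$ be an orthonormal basis of $L^2(\mu)$ with
$\lap f_i=\lambda_if_i$. We obtain a test function for $\lambda_{k+1}$ by
folding a linear combination of $f_0,\dots,f_k$. The idea of gaining
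orthogonality relations from a fold and a topological argument comes from work
on second eigenvalues by Nadirashvili \cite{N}, Girouard, Nadirashvili, and
Polterovich \cite{GNP}, and Petrides \cite{P}. They fold a disk or a sphere,
while we fold the range of a function.

\begin{lem}\label{fold}
The span of $f_0,\dots,f_k$ contains a nonconstant function $u$ such that $|u|$
is orthogonal to $f_1,\dots,f_k$.
\end{lem}

\begin{proof}
For $\xi$ in the unit sphere $S^{k-1}\subseteq\mathbb{R}^k$ and $s\geq0$, put
\begin{align*}
 u_{\xi,s}:=s+\sum_{i=1}^k\xi_if_i,\qquad
 \Phi_s(\xi):=\Big(\int_M|u_{\xi,s}|f_j\,d\mu\Big)_{j=1}^k\in\mathbb{R}^k .
\end{align*}
Each $u_{\xi,s}$ is nonconstant, so it suffices to find a zero of the
continuous map $(s,\xi)\mapsto\Phi_s(\xi)$. We have $\Phi_0(-\xi)=\Phi_0(\xi)$.
For large $T$ all the functions $u_{\xi,T}$ are positive, whence
$\Phi_T(\xi)=\xi$.

If there were no zero, then $\Phi_s/|\Phi_s|$, $0\leq s\leq T$, would be a
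homotopy from an even self-map of $S^{k-1}$ to the identity. For $k=1$ this is
impossible because $S^0$ is discrete. For $k\geq2$ it is impossible because an
even map has degree $0$ modulo $2$. Indeed, it is homotopic to a nearby smooth
even map, under which the preimage of a regular value consists of antipodal
pairs.
\end{proof}

\begin{proof}[Proof of Theorem \ref{consec}]
Take $u$ as in Lemma \ref{fold}, scaled so that $\int_M|u|\,d\mu=2$. Then
$v:=2-|u|$ is orthogonal to $f_0,\dots,f_k$, and $\|\nabla v\|=\|\nabla u\|$.
Expanding $v$ and $u$ in eigenfunctions gives
\begin{align}\label{spec}
 \lambda_{k+1}\|v\|^2\leq\|\nabla u\|^2\quad\text{and}\quad
 \|\lap u\|^2\leq\lambda_k\|\nabla u\|^2 .
\end{align}
Put $y:=\|v\|\,\|\lap u\|/\|\nabla u\|^2$ and
$\varphi:=\tau_{-2,2}(u)=\max\{v,0\}$. Since $\|\varphi\|\leq\|v\|$ and
$\|\nabla\varphi\|\leq\|\nabla u\|$, Claim \ref{cl} yields
\begin{align*}
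 \int_M\varphi|\nabla u|^2\,d\mu\leq2\sqrt{y}\,\|\nabla u\|^2 .
\end{align*}
By (\ref{tau}) the function $\zeta(t):=\int_{-2}^t(1-\tau_{-2,2}(s))\,ds$ is
$1$-Lipschitz and vanishes at $\pm2$, so that $|\zeta(u)|\leq|v|$. Taking
$w=\zeta(u)$ in (\ref{green}), we get
\begin{align*}
 \|\nabla u\|^2-\int_M\varphi|\nabla u|^2\,d\mu
 =\int_M\zeta(u)\,\lap u\,d\mu\leq y\,\|\nabla u\|^2 .
\end{align*}
Hence $1\leq y+2\sqrt y$, and $y>1/6$ as before. On the other hand,
(\ref{spec}) gives $y^2\leq\lambda_k/\lambda_{k+1}$. Therefore
$\lambda_{k+1}\leq36\lambda_k$.
\end{proof}

\begin{rem}
Funano notes that (\ref{funano}) extends to the Neumann eigenvalues of a convex
domain $\Omega\subseteq M$ with $C^2$ boundary. So do Theorems \ref{main} and
\ref{consec}. In both proofs $u$ is a finite linear combination of
eigenfunctions. On $\Omega$ such a function lies in $W^{2,p}(\Omega)$ for all
finite $p$, so $|\nabla u|$ is bounded and belongs to $W^{1,2}(\Omega)$. The
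Neumann condition gives (\ref{green}) for all $w\in W^{1,2}(\Omega)$. By the
weighted Reilly formula (see \cite{MD}), the right-hand side of (\ref{intboch})
gains the weighted boundary integral of the second fundamental form evaluated
at $\nabla u$. This term is nonnegative by convexity. Thus (\ref{boch}) holds,
and the proofs are unchanged.
\end{rem}

\section{Questions}\label{secq}

We keep the assumption $\ric_\mu\geq0$. The circle has $\lambda_3=4\lambda_2$,
so the best constant in Theorem \ref{consec} lies between $4$ and $36$.

\begin{quest}
Does $\lambda_{k+1}(M,\mu)\leq4\lambda_k(M,\mu)$ hold for all $k\geq1$?
\end{quest}

Theorems \ref{main} and \ref{consec} settle the cases $l=1$ and $l=k-1$ of the
next question. For convex domains in $\mathbb{R}^n$, Funano \cite{F3} proved
the inequality with a constant of order $n^{10}$.

\begin{quest}
Is there a universal constant $C$ such that
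$\lambda_k(M,\mu)\leq C(k/l)^2\lambda_l(M,\mu)$ for all $k\geq l\geq1$?
\end{quest}

\begin{thebibliography}{99}

\bibitem{BGL} D.~Bakry, I.~Gentil, and M.~Ledoux,
\emph{Analysis and geometry of Markov diffusion operators},
Grundlehren Math. Wiss. 348, Springer, 2014.

\bibitem{Bu} P.~Buser, \emph{A note on the isoperimetric constant},
Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{15} (1982), 213--230.

\bibitem{F1} K.~Funano, \emph{Eigenvalues of Laplacian and multi-way
isoperimetric constants on weighted Riemannian manifolds}, arXiv:1307.3919.

\bibitem{F2} K.~Funano, \emph{A universal inequality for Neumann eigenvalues of
the Laplacian on a convex domain in Euclidean space},
Canad. Math. Bull. \textbf{67} (2024).

\bibitem{F3} K.~Funano, \emph{A note on the distribution of Neumann eigenvalues
of the Laplacian on a Euclidean convex domain}, arXiv:2603.16135.

\bibitem{FS} K.~Funano and T.~Shioya, \emph{Concentration, Ricci curvature, and
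eigenvalues of Laplacian}, Geom. Funct. Anal. \textbf{23} (2013), 888--936.

\bibitem{GNP} A.~Girouard, N.~Nadirashvili, and I.~Polterovich,
\emph{Maximization of the second positive Neumann eigenvalue for planar
domains}, J. Differential Geom. \textbf{83} (2009), 637--661.

\bibitem{KLLOT} T.~C.~Kwok, L.~C.~Lau, Y.~T.~Lee, S.~Oveis Gharan, and
L.~Trevisan, \emph{Improved Cheeger's inequality: analysis of spectral
partitioning algorithms through higher order spectral gap},
Proceedings of STOC 2013, 11--20.

\bibitem{Le} M.~Ledoux, \emph{Spectral gap, logarithmic Sobolev constant, and
geometric bounds}, Surveys in Differential Geometry IX, International Press,
2004, 219--240.

\bibitem{Liu} S.~Liu, \emph{An optimal dimension-free upper bound for
eigenvalue ratios}, arXiv:1405.2213.

\bibitem{MD} L.~Ma and S.-H.~Du, \emph{Extension of Reilly formula with
applications to eigenvalue estimates for drifting Laplacians},
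C. R. Math. Acad. Sci. Paris \textbf{348} (2010), 1203--1206.

\bibitem{N} N.~Nadirashvili, \emph{Isoperimetric inequality for the second
eigenvalue of a sphere}, J. Differential Geom. \textbf{61} (2002), 335--340.

\bibitem{P} R.~Petrides, \emph{Maximization of the second conformal eigenvalue
of spheres}, Proc. Amer. Math. Soc. \textbf{142} (2014), 2385--2394.

\bibitem{TZ} Q.~Tang and H.~Zhang, \emph{Sharp ratios for low-index Neumann
eigenvalues on convex domains}, arXiv:2607.05388.

\end{thebibliography}

\end{document}
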